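# A necessary and sufficient condition for the strong law of large numbers for the exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exclusion process on $\mathbb Z^d$ obeys the law of large numbers given by the Burgers equation if and only if its underlying random walk obeys the *weak* law of large numbers. No first moment is needed. When the law holds, it holds almost surely, and deviations at scale $N$ have probability at most $e^{-cN^d}$. We prove this for product initial measures with any measurable profile in every dimension, and uniformly over all initial configurations in dimension one. A moment of order $1+\kappa$ gives a polynomial rate of convergence.

## 1. Introduction

Let $p$ be a probability on $\mathbb Z^d$ and let $|\cdot|$ be the maximum norm. Give each ordered pair $(x,x+z)$, $z\ne0$, an independent Poisson clock of rate $p(z)$. When it rings, the exclusion process $\eta_t\in\{0,1\}^{\mathbb Z^d}$ *sorts* the pair: $(\eta(x),\eta(x+z))$ is replaced by its (minimum, maximum). This defines an order-preserving process for every $p$, and the Bernoulli product measures are invariant [13]. Initial configurations are always independent of the clocks. Call $p$ *irreducible* if its support generates the group $\mathbb Z^d$.

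Put $f(u)=u(1-u)$. For $\alpha\in\mathbb R^d$, let $S_tu_0=S_t^\alpha u_0$ be the entropy solution of
$$\partial_tu+\alpha\cdot\nabla f(u)=0,\qquad u(0)=u_0 .$$

### Previous results

Andjel, Ferrari and Siqueira [1], extending Rost [17], proved a strong law for $d=1$ and $\sum|z|p(z)<\infty$. Their initial measure is a product measure with density $\lambda$ on the left and $\rho\le\lambda$ on the right. The best other results that I know are as follows.

* **Almost sure limits** are known in $d=1$. Bahadoran, Guiol, Ravishankar and Saada [2] treat a large class of attractive systems. They allow step data under a finite first moment, and arbitrary initial profiles for finite range. Mountford, Ravishankar and Saada [14] extend the latter to a finite third moment and nonzero mean, and remark that this condition is probably not optimal. (The survey [3] quotes the theorem of [2] under a finite first moment.)
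* **In $d\ge2$**, convergence in probability from product measures is due to Rezakhanlou [16] for finite range, and to Sethuraman and Shahar [18] for certain power-law kernels.
* **Large deviations** from the limit are known for nearest-neighbour jumps on $\mathbb Z$. See [8, 19, 15] for the totally asymmetric case and [5] for the partially asymmetric case with step data.

### New results

Write $p_>(n)=\sum_{|z|>n}p(z)$ and $m_n=\sum_{|z|\le n}zp(z)$. The Kolmogorov–Feller condition is
$$n\,p_>(n)\to0\quad\text{and}\quad m_n\to\alpha. \tag{KF}$$
It says exactly that the $p$-random walk satisfies $X_t/t\to\alpha$ in probability [6]. It is strictly weaker than a finite first moment. For example, $p((-2)^k)=2^{-k}/(k\log2)$, $k\ge1$, satisfies (KF) with $\alpha=-1$, although a single walker has $\limsup|X_t|/t=\infty$ almost surely.

For $g$ on $\mathbb Z^d$ let $g^{(N)}(x)=g(\lfloor Nx\rfloor)$. Let $B_R=[-R,R]^d$, and set
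$$\mathsf d_R(w,w')=\sup_{Q\subset B_R}\Big|\int_Q(w-w')\Big|,\qquad \Delta_N(u_0)=\sup_{0\le t\le T}\mathsf d_R\big(\eta_{Nt}^{(N)},S_tu_0\big),$$
where $Q$ ranges over axis-parallel rectangles.

**Theorem 1.** *Let $p$ be irreducible and satisfy (KF). Fix $R,T,\varepsilon>0$.*

*(a) Let $d\ge1$. For each $N$, start from a product measure with means $\varrho_N(x)$, where $\varrho_N^{(N)}\to u_0$ in $L^1_{\rm loc}$. There is $c>0$ such that, for all large $N$,*
$$\mathbb P(\Delta_N(u_0)>\varepsilon)\le e^{-cN^d}.$$

*(b) Let $d=1$. There is $c>0$ such that, for all large $N$,*
$$\sup_{\eta_0}\ \mathbb P_{\eta_0}\big(\Delta_N(\eta_0^{(N)})>\varepsilon\big)\le e^{-cN}.$$

*(c) Suppose $\sum|z|^{1+\kappa}p(z)<\infty$ with $0<\kappa\le1$. In case (a), suppose also that $u_0\in BV_{\rm loc}$ and $\|\varrho_N^{(N)}-u_0\|_{L^1(B_L)}=O(N^{-\kappa})$ for every $L$. Then there is $\gamma=\gamma(d)>0$ such that in both cases, for all large $N$,*
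$$\mathbb P(\Delta_N>N^{-\gamma\kappa})\le\exp(-N^{d-1/32}).$$

By Borel–Cantelli the convergence is almost sure, however the processes for different $N$ are coupled. By (b) and (P4) below, in $d=1$ the almost sure limit holds whenever the initial empirical measures converge vaguely to $u_0$ almost surely.

**Theorem 2 (converse).** *Let $p$ be irreducible and $\alpha\in\mathbb R^d$. Start from any of the $2d$ configurations $\mathbf 1\{x_i\le0\}$, $\mathbf 1\{x_i>0\}$, and let $u_0$ be the same indicator on $\mathbb R^d$. Suppose that in each case, for every rectangle $Q$,*
$$t^{-d}\,\mathbb E\sum_{x\in tQ}\eta_t(x)\to\int_QS_1^\alpha u_0\qquad(t\to\infty).$$
*Then (KF) holds with this $\alpha$.*

These results give the sharp form of the theorem of [1].

**Corollary 3.** *Let $p$ be any probability on $\mathbb Z$ and let $\alpha\in\mathbb R$. Start from the product measure with profile $u_0=\lambda\mathbf 1_{x\le0}+\rho\mathbf 1_{x>0}$. Then*
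$$\frac1t\sum_{ut\le x\le vt}\eta_t(x)\to\int_u^vS_1^\alpha u_0\quad\text{almost surely}$$
*for all $\lambda,\rho\in[0,1]$ and $u<v$ if and only if (KF) holds. In that case each fixed deviation from the limit has probability exponentially small in $t$.*

To my knowledge, the following are new: the almost sure limit in $d\ge2$, even for nearest-neighbour jumps; the sufficiency and necessity of (KF); and the exponential bounds and rates for general kernels. The exponent $\gamma$ is not optimized. Unlike [2, 14], this paper treats only the exclusion process.

**Remarks.**

1. The speed $N^d$ is optimal for kernels with a finite first moment whenever $S_tu_0$ is not stationary. With probability at least $e^{-CN^d}$, no clock crossing the boundary of $NQ$ rings before time $NT$.
2. For $d\ge2$, vague convergence of the initial data does not determine the limit. Take $\alpha=e_1$, $w=\mathbf 1\{x_1\le0\}$ and profiles $w\cdot\mathbf 1\{\lfloor kx_2\rfloor\text{ even}\}$, with $k\to\infty$ slowly. These converge weakly to $w/2$, but (a) gives the limit $\frac12S_tw\neq S_t(w/2)$.

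### Method

As in [16], we derive Kruzhkov's inequalities [11] by coupling $\eta$ with a stationary process $\xi$. The main new step is a polynomial estimate of their local ordering. The configurations $\eta\vee\xi$ and $\eta\wedge\xi$ are exclusion processes with few defects, so the Feynman–Kac method of [10] applies to them too. A quadratic identity then yields the ordering.

Long jumps are controlled by a multiscale two-block estimate. We conclude with Kuznetsov's method [12]. For arbitrary data in $d=1$ we add an interaction functional, a form of Tartar's compensated compactness used in [19, 7].

## 2. Preliminaries

We use these standard facts about $[0,1]$-valued entropy solutions [4, 11]. Here $TV$ denotes total variation on $\mathbb R^d$.

* **(P1)** $\|S_tw-S_tw'\|_{L^1(B_R)}\le\|w-w'\|_{L^1(B_{R+|\alpha|t})}$.
* **(P2)** $\|S_{t+s}w(\cdot+y)-S_tw\|_{L^1}\le C(s+|y|)\,TV(w)$.
* **(P3)** $\mathsf d_R(S_{t+s}w,S_tw)\le C|\alpha|s$.
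* **(P4)** In $d=1$, $\mathsf d_R(S_tw,S_tw')\le2\,\mathsf d_{R+|\alpha|t}(w,w')$. This follows from the Hopf–Lax formula for the primitives.

### Scaling and notation

In Sections 2–7, $p$ is irreducible, $N$ is large, and **all clocks are sped up by a factor $\theta$**. Theorem 1 needs only $\theta=N$, but Theorem 2 needs other values. Put
$$|z|_N=\frac{|z|}N\wedge1,\qquad v=\frac{\theta m_N}N,\qquad\delta=\theta\sum_zp(z)|z|_N^2 .$$
In Sections 2–6 we assume, for a fixed $V$,
$$N^{3/4}\le\theta\le N,\qquad|v|\le V,\qquad\theta\,p_>(rN)\le V/r\quad(0<r\le1). \tag{S}$$
Under (KF), the choice $\theta=N$ satisfies (S). Moreover $v\to\alpha$ and $\delta=2\int_0^1rN\,p_>(rN)\,dr\to0$.

Summing over dyadic shells, (S) gives
$$\theta\!\!\sum_{rN/2<|z|\le rN}\!\!p(z)|z|_N\le C,\qquad\theta\!\sum_{|z|\le rN}\!p(z)|z|_N^3\le Cr^2,\qquad\theta\!\sum_{|z|>rN}\!p(z)|z|_N\le C\log\frac2r. \tag{1}$$
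In particular $\delta\le C$ and $\theta\sum_zp(z)|z|_N\le C\log N$.

Below, $L\ge1$ is an arbitrary fixed number. Constants $C$ may depend on $p,V,T,L,R,\alpha$. They never depend on $N$, $\theta$, the initial configurations, or the other parameters.

Let $\ell=\lfloor N^{1/8}\rfloor$, and let $\bar g(x)$ be the average of $g$ over $\{y:|y-x|\le\ell\}$. Write
$$\tau_zg=g(\cdot+z),\qquad\nabla_z=\tau_z-1,\qquad\langle g,h\rangle=N^{-d}\sum_xg(x)h(x),$$
$$[g]_L=\int_0^TN^{-d}\sum_{|x|\le LN}|g_t(x)|\,dt.$$
For random variables, $\|\cdot\|_q$ is the $L^q$ norm, and $\|\cdot\|_*=\|\cdot\|_{N^d}$. We use three elementary facts.

* **(F1)** If $\mathbb Ee^X\le e^K$ with $K\ge0$, then $\|X^+\|_q\le K+q$.
* **(F2)** If a counting process $A$ has continuous compensator $\tilde A$, then $\|\tilde A_T\|_q\le2\|A_T\|_q+2q$. Apply (F1) to the supermartingale $\exp((1-e^{-1})\tilde A-A)$.
* **(F3)** Let the $g(x)\in\{0,1\}$ be independent and put $X=N^{-d}\sum_{|x|\le LN}|\bar g-\mathbb E\bar g|$. The bounded differences inequality gives $\mathbb Ee^{sX}\le\exp(Cs\ell^{-1/2}+Cs^2N^{-d})$ for $s\ge0$. By Jensen's inequality, this also holds for time averages of such variables. By (F1), $\|X\|_q\le C(\ell^{-1/2}+\sqrt{q/N^d})$.

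### The coupling

Run $\eta$ and $\xi$ with the same clocks, from arbitrary initial configurations. Put
$$\zeta^+=\eta\vee\xi,\quad\zeta^-=\eta\wedge\xi,\quad a=(\eta-\xi)^+,\quad b=(\xi-\eta)^+,\quad o_z=a\,\tau_zb+b\,\tau_za .$$
A ring of $(x,x+z)$ at which $o_z(x)=1$ is an *annihilation*. Inspection of the cases shows two things.

* At an annihilation, $\zeta^+$ loses its particle at $x$ and $\zeta^-$ gains one at $x+z$. Sorting would have left both unchanged.
* At any other ring, $\zeta^+$ and $\zeta^-$ are sorted, and at most one of $a,b$ changes.

From now on $\zeta$ denotes any of $\eta,\xi,\zeta^+,\zeta^-$. Define
$$W_z\zeta=\overline{\zeta\,\tau_z\zeta}-\bar\zeta\,\tau_z\bar\zeta .$$
Since $\eta=\zeta^-+a$, $\xi=\zeta^-+b$ and $\zeta^+=\zeta^-+a+b$, bilinearity gives the key identity
$$\bar o_z-(\bar a\,\tau_z\bar b+\bar b\,\tau_z\bar a)=W_z\zeta^++W_z\zeta^--W_z\eta-W_z\xi. \tag{2}$$
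Since $\zeta^2=\zeta$, we also have
$$\zeta(1-\tau_z\zeta)=\tfrac12(\nabla_z\zeta)^2-\tfrac12\nabla_z\zeta,\qquad\overline{(\nabla_z\zeta)^2}=f(\bar\zeta)+\tau_zf(\bar\zeta)+(\nabla_z\bar\zeta)^2-2W_z\zeta. \tag{3}$$

Define
$$A^\pm\phi=\frac\theta2\sum_{|z|\le N}p(z)(\nabla_z\phi\pm\nabla_{-z}\phi),\qquad\Gamma_L(\zeta;r)=\theta\!\sum_{0<|z|\le rN}\!p(z)|z|_N\,[(\nabla_z\bar\zeta)^2]_L,$$
$$\mathcal R_L(\zeta)=\delta+\Gamma_L(\zeta;1)+\theta\!\sum_{0<|z|\le N}\!p(z)|z|_N\,[W_z\zeta]_L.$$
A smooth function $\phi$ on $\mathbb R^d$ is identified with $x\mapsto\phi(x/N)$ on the lattice. By Taylor's formula,
$$|A^-\phi-v\cdot\nabla\phi|+|A^+\phi|\le C\delta\|\phi\|_{C^2}. \tag{4}$$
Call a lattice function $\phi$ *admissible* if it is supported in $\{|x|\le LN\}$, $|\phi|\le1$, and $|\nabla_z\phi|\le|z|/N$ for all $z$.

**Lemma 4.** *Let $\phi_t$ be predictable and admissible. For $0\le s\le t\le T$,*
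$$\int_{(s,t]}\langle\phi,d\bar\zeta\rangle=\int_s^t\Big(\langle f(\bar\zeta),A^-\phi\rangle+\langle\bar\zeta,A^+\phi\rangle\Big)+\mathcal M_t-\mathcal M_s+\mathrm{Ann}+O(\mathcal R_{L+1}(\zeta)).$$
*Here $\mathcal M$ is a martingale, linear in $\phi$, with $\|\sup_t|\mathcal M_t|\|_q\le C\sqrt{q/N^d}$ for $1\le q\le N^d$. The term $\mathrm{Ann}$ vanishes for $\eta$ and $\xi$. Each annihilation $(x,x+z)$ contributes to it $-N^{-d}\bar\phi(x)$ for $\zeta^+$, and $N^{-d}\bar\phi(x+z)$ for $\zeta^-$.*

*Proof.* Sorting $(x,x+z)$ changes $\langle\phi,\bar\zeta\rangle$ by $N^{-d}\zeta(x)(1-\zeta(x+z))\nabla_z\bar\phi(x)$. Let $\mathcal M$ be the compensated sum of these increments. Its jumps are at most $2N^{-d}$, and its predictable quadratic variation is at most $C\delta N^{-d}$. Bernstein's maximal inequality gives the stated bound.

The compensator has density $\theta\sum_zp(z)\langle\overline{\zeta(1-\tau_z\zeta)},\nabla_z\phi\rangle$. The terms with $|z|>N$ contribute $O(\delta)$. For the others, insert (3) and sum by parts. ∎

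## 3. The one-block estimate and local ordering

**Lemma 5.** *Let $\mu=\bar a\wedge\bar b$. For $0<|z|\le N$,*
$$\|[W_z\zeta]_L\|_*\le CN^{-1/16},\qquad\|[\mu]_L\|_*\le CN^{-1/32}.$$

*Proof.* **Step 1: the torus.** View $\Lambda=\{|x|\le(L+2)N\}$ as a torus. The uniform measure $\nu$ on $\{0,1\}^\Lambda$ is invariant for the exclusion process on this torus. Without the speed-up, its Dirichlet form is
$$\mathcal D(g)=\tfrac14\sum_{x\in\Lambda}\sum_ep(e)\,\beta(x,x+e)^2,\qquad\beta(y,y')=\|g-g\circ\sigma_{yy'}\|_{L^2(\nu)},$$
where $\sigma_{yy'}$ exchanges two coordinates. Let $\|g\|_{L^2(\nu)}=1$.

The variable $W=W_z\zeta(x)$ is the average of $\zeta(y)(\zeta(y+z)-\zeta(y'+z))$ over $y,y'$ in the block around $x$. We have $|W|\le1$, and an exchange alters $W$ by at most $C/\ell$. The pairs with $y'+z=y$ form a fraction at most $1/\ell$. For every other pair, the exchange $\sigma=\sigma_{y+z,y'+z}$ fixes $\zeta(y)$ and reverses the sign of the difference. Therefore
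$$\int W\zeta(y)\big(\zeta(y+z)-\zeta(y'+z)\big)g^2\,d\nu\le\tfrac12\int|Wg^2-(Wg^2)\circ\sigma|\,d\nu\le\frac C\ell+\beta(y+z,y'+z).$$

Fix a finite generating set $F$ in the support of $p$. Join $y+z$ to $y'+z$ by a self-avoiding path of at most $C\ell$ steps in $\pm F$, whose steps depend only on $y'-y$. Then $\beta(y+z,y'+z)$ is at most twice the sum of $\beta$ over the steps. Put $\mathcal V=\sum_{x\in\Lambda}(W_z\zeta(x))^2$. Summing over $x$ and using Cauchy–Schwarz,
$$\int\mathcal Vg^2\,d\nu\le\frac{C|\Lambda|}\ell+C\ell\sqrt{|\Lambda|\mathcal D(g)},\qquad\text{so}\qquad\ell^{-3}\!\int\mathcal Vg^2\,d\nu-\mathcal D(g)\le C\ell^{-4}|\Lambda|.$$

The Feynman–Kac bound [9, Appendix 1] states that
$$\mathbb E_\nu\exp\int_0^tG\le\exp\Big(t\sup_{\|g\|_2=1}\Big\{\int Gg^2d\nu-\mathcal D(g)\Big\}\Big).$$
A point mass has density at most $2^{|\Lambda|}$ with respect to $\nu$. Hence, from any configuration and over any unsped time interval of length at most $\ell^4$,
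$$\mathbb E\exp\Big(\ell^{-3}\int\mathcal V\Big)\le e^{C|\Lambda|}. \tag{5}$$

**Step 2: comparison.** Divide $[0,T]$ into $n\le C\theta/\ell^4$ windows of length at most $\ell^4/\theta$. At the start of each window set $\hat\zeta=\zeta|_\Lambda$. During the window, let $\hat\zeta$ follow the torus dynamics, using the clocks $(x,x+e)$ with $x\in\Lambda$. Applying (5) conditionally in each window,
$$\mathbb E\exp\Big(\ell^{-3}\theta\int_0^T\mathcal V(\hat\zeta_t)\,dt\Big)\le e^{Cn|\Lambda|}.$$
By (F1), $\|N^{-d}\int_0^T\mathcal V(\hat\zeta_t)dt\|_*\le C/\ell$.

Let $B$ count the rings with exactly one endpoint in $\Lambda$. It is Poisson with mean at most $CN^d\log N$, so $\|B\|_*\le CN^d\log N$. Let $A$ count the annihilations with both endpoints in $\Lambda$. The sum $\sum_\Lambda(a+b)$ decreases at each of these. It can increase only at the rings counted by $B$, and then by at most one. Thus $A\le|\Lambda|+B$.

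Sorting does not increase Hamming distance. So $\sum_\Lambda|\zeta-\hat\zeta|$ increases only at the rings counted by $A+B$, each time by at most 3, and it is reset to zero in each window. Consequently
$$[(W_z\zeta)^2]_L\le N^{-d}\int_0^T\mathcal V(\hat\zeta_t)\,dt+C\frac{\ell^4}\theta N^{-d}(A+B).$$
Since $\ell^4/\theta\le N^{-1/4}$, the right side has $\|\cdot\|_*$ norm at most $C/\ell$. Cauchy–Schwarz gives the first claim.

**Step 3: ordering.** Fix $e\ne0$ with $p(e)>0$. The compensator of $A$ is at least $\theta p(e)N^d[o_e]_{L+1}$. By (F2), $\|[\bar o_e]_L\|_*\le C\theta^{-1}\log N$. Shifting a block average by $e$ changes it by at most $C/\ell$. So (2) gives
$$2\mu^2\le2\bar a\bar b\le\bar o_e+\sum_\zeta|W_e\zeta|+C/\ell.$$
The first claim and Cauchy–Schwarz finish the proof. ∎

Since $\bar\zeta^+=\bar\xi+\bar a=\bar\eta+\bar b$, we have
$$\bar\zeta^+=\bar\eta\vee\bar\xi+\mu,\qquad\bar\zeta^-=\bar\eta\wedge\bar\xi-\mu. \tag{6}$$

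## 4. The two-block estimate

Let $\mathcal A_L$ be the number of annihilations during $[0,T]$ with an endpoint in $\{|x|\le LN\}$.

**Lemma 6.** *For $N^{-1/32}\le r\le1$,*
$$\|\Gamma_L(\eta;r)\|_*\le Cr^{1/5},\qquad\|\mathcal R_L(\zeta)\|_*\le C(r^{1/5}+\delta/r),\qquad\|\mathcal A_L\|_*\le CN^d.$$

*Proof.* Let $G=\sup_{\eta_0}\|\Gamma_L(\eta;1)\|_*$, which is finite for each $N$. By translation invariance, the same supremum with $L+4$ in place of $L$ is at most $CG$. We first bound annihilations in terms of $G$, and then bound $G$ in terms of annihilations.

**Step 1.** By (6), for every $L$,
$$\Gamma_L(\zeta^\pm;1)\le2\Gamma_L(\eta;1)+2\Gamma_L(\xi;1)+C[\mu]_{L+1}\log N. \tag{7}$$
With Lemma 5 this gives $\|\mathcal R_{L+4}(\zeta)\|_*\le C(1+G)$.

Take a smooth $\chi\ge0$ equal to 1 on $B_{L+2}$ and supported in $B_{L+3}$. Apply Lemma 4 with $\chi$ to $\zeta^+$ and $\zeta^-$, and subtract. The boundary terms are bounded, and so is the drift, by (4). All annihilation terms are nonpositive. Hence $\|\mathcal A_{L+1}\|_*\le C(1+G)N^d$. By (F2),
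$$\Big\|\theta\sum_zp(z)[\bar o_z]_L\Big\|_*\le C(1+G). \tag{8}$$
This holds for every pair of initial configurations.

**Step 2.** Fix an integer $1\le k\le N^{1/24}$ and divide $[0,T]$ into $k$ equal windows. For $c\in[0,1]$, let $\xi^c$ use the same clocks as $\eta$, but resample it independently from the Bernoulli($c$) product measure at the start of each window. The contributions of the windows to $X=[\bar\xi^c-c]_{L+1}$ are independent. By (F3),
$$\mathbb Ee^{sX}\le\exp\big(Cs\ell^{-1/2}+Cs^2/(kN^d)\big).$$
Taking $s=\sqrt k\,N^d$ in (F1) gives $\|X\|_*\le Ck^{-1/2}$.

For the pair $(\eta,\xi^c)$ we have
$$\bar a\ge(\bar\eta-c)^+-|\bar\xi^c-c|,\qquad\bar b\ge(c-\bar\eta)^+-|\bar\xi^c-c|.$$
Also, for $u,u'\in[0,1]$,
$$\int_0^1\big((u-c)^+(c-u')^++(c-u)^+(u'-c)^+\big)\,dc=\tfrac16|u-u'|^3.$$
Integrating (2) over $c$ therefore gives, for $0<|z|\le N$,
$$[|\nabla_z\bar\eta|^3]_L\le6O_z+E_z,$$
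where
$$O_z=\int_0^1[\bar o_z]_L\,dc,\qquad E_z=C\int_0^1\Big(\sum_\zeta[W_z\zeta]_L+[\bar\xi^c-c]_{L+1}\Big)dc.$$
Apply Lemma 5 and (8) in each window, using the Markov property. Minkowski's inequality gives
$$\|E_z\|_*\le C(kN^{-1/16}+k^{-1/2})\le Ck^{-1/2},\qquad\Big\|\theta\sum_zp(z)O_z\Big\|_*\le Ck(1+G).$$

**Step 3.** By Hölder's inequality, $[(\nabla_z\bar\eta)^2]_L\le C(O_z^{2/3}+E_z^{2/3})$. Let $N^{-1/32}\le r'\le1$ and $I\subset\{0<|z|\le r'N\}$, and put $\kappa_I=\theta\sum_Ip(z)|z|_N$. Hölder's inequality in $z$ and (1) give
$$\Big\|\theta\sum_Ip(z)|z|_N[(\nabla_z\bar\eta)^2]_L\Big\|_*\le C(r')^{2/3}\big(k(1+G)\big)^{2/3}+C\kappa_Ik^{-1/3}.$$
The left side does not involve $k$. Choose $k=\lceil(r')^{-2/3}\rceil$. The bound becomes
$$C(r')^{2/9}\big((1+G)^{2/3}+\kappa_I\big).$$

Split $\{0<|z|\le rN\}$ into dyadic shells with $r'=r,r/2,\dots\ge N^{-1/32}$, and a remainder for which we take $r'=N^{-1/32}$. By (1), $\kappa_I\le C$ on each shell and $\kappa_I\le C\log N$ on the remainder. Summing,
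$$\|\Gamma_L(\eta;r)\|_*\le Cr^{1/5}(1+G)^{2/3}.$$
Taking $r=1$ gives $G\le C$. This proves the first and third claims. The second follows from $\Gamma_L(\eta;1)\le\Gamma_L(\eta;r)+C\delta/r$, the same bound for $\xi$, (7) and Lemma 5. ∎

## 5. Entropy inequalities and product initial measures

Fix $\alpha\in\mathbb R^d$, and take $T\ge2$ and $L\ge R+|\alpha|T+3$. We prove estimates up to time $T-1$, which suffices because $T$ is arbitrary. Let $\epsilon$ satisfy
$$N^{-1/32}\le\epsilon\le1,\qquad\delta+|v-\alpha|\le\epsilon,\qquad\text{and put }q=\epsilon N^d. \tag{9}$$
Call $X\ge0$ *negligible* if $\|X\|_q\le C\epsilon^\gamma$ for some $\gamma=\gamma(d)>0$. Negligibility is preserved by sums and by powers in $(0,1]$. By Markov's inequality it implies
$$\mathbb P(X>eC\epsilon^\gamma)\le e^{-\epsilon N^d}. \tag{10}$$

Let $Y_x$ be independent uniform variables on $[0,1]$. Let $\xi^c$ now be the stationary process with $\xi^c_0(x)=\mathbf 1\{Y_x\le c\}$, without resampling. For the pair $(\eta,\xi^c)$ put $\mathsf e^c=\mu+|\bar\xi^c-c|$. By (6), each of
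$$|\bar\zeta^+-\bar\eta\vee c|,\quad|\bar\zeta^--\bar\eta\wedge c|,\quad|\bar a-(\bar\eta-c)^+|,\quad|\bar b-(c-\bar\eta)^+|\quad\text{is at most }\mathsf e^c. \tag{11}$$
Lemma 5, (F3), and Lemma 6 with $r=\sqrt\epsilon$ give, for every fixed $L'$,
$$\|[\mathsf e^c]_{L'}\|_q+\|\mathcal R_{L'}(\zeta)\|_q\le C\epsilon^{1/10}. \tag{12}$$

Put $U_t=(\bar\eta_t)^{(N)}$, so that $\mathsf d_L(U_t,\eta_t^{(N)})\le C\ell/N$. Put $\Phi(u,c)=f(u\vee c)-f(u\wedge c)$. A *test function* is a smooth $\phi$ on $[0,T]\times\mathbb R^d$ that vanishes for $x\notin B_L$. Write $\|\phi\|=\|\phi\|_{C^{d+3}}$.

**Proposition 7.** *There are random variables $0\le\mathcal E\le\mathcal E_s$, $s\in[0,T]$, with $\|\int_0^T\mathcal E_s\,ds\|_q\le C\epsilon^{1/20}$, such that almost surely the following hold.*

*(i) For all time-independent test functions and all $s\le t$,*
$$\Big|\int(U_t-U_s)\phi\Big|\le\big(C|\alpha|(t-s)+\mathcal E\big)\|\phi\|.$$

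*(ii) For all $s$, all $c\in[0,1]$, and all test functions $\phi\ge0$ with $\phi(T,\cdot)=0$,*
$$\int_s^T\!\!\int\big(|U-c|\,\partial_t\phi+\Phi(U,c)\,\alpha\cdot\nabla\phi\big)+\int|U_s-c|\,\phi(s,\cdot)\ge-\mathcal E_s\|\phi\|.$$

*Proof.* We first bound the martingales of Lemma 4 simultaneously for all $\phi$. Let $\chi$ be a smooth cutoff equal to 1 on $B_L$ and supported in $B_{L+1}$. Let $(e_k)_{k\in\mathbb Z^d}$ be the Fourier basis of $B_{L+1}$. Then
$$\phi=\sum_k\hat\phi_k(t)\chi e_k,\qquad|\hat\phi_k|+|\hat\phi_k'|\le C\|\phi\|(1+|k|)^{-d-2}.$$
Integration by parts in time gives
$$\sup_t|\mathcal M_t(\phi)|\le C\|\phi\|\,\mathcal M^*(\zeta),\qquad\mathcal M^*(\zeta)=\sum_k(1+|k|)^{-d-2}\sup_t|\mathcal M_t(\chi e_k)|.$$
By Lemma 4, $\|\mathcal M^*(\zeta)\|_q\le C\sqrt\epsilon\sum_k(1+|k|)^{-d-1}\le C\sqrt\epsilon$.

Let $K=\lceil\epsilon^{-1/20}\rceil$, and let $c$ run over the grid $\{0,1/K,\dots,1\}$. For a large constant $C$ set
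$$\mathcal E=\frac CK+C\sum_c\Big([\mathsf e^c]_{L+1}+\sum_\zeta\big(\mathcal R_{L+1}(\zeta)+\mathcal M^*(\zeta)\big)\Big),$$
$$\mathcal E_s=\mathcal E+C\sum_cN^{-d}\sum_{|x|\le LN}\mathsf e_s^c(x). \tag{13}$$
The norm bound follows from (12).

Statement (i) is Lemma 4 for $\eta$, combined with (4). For (ii) with $c$ in the grid, apply Lemma 4 to $\zeta^+$ and $\zeta^-$, subtract, and integrate by parts in time. Discard the annihilation terms, which are nonpositive. Then use (4) and (11). Passing from sums to integrals costs $C\|\phi\|/N$. Passing from the grid to all $c$ costs $C\|\phi\|/K$. ∎

The next lemma is a deterministic consequence of (i) and (ii).

**Lemma 8.** *Let $s\le T-1$ and $0<h\le1$, and let $w:\mathbb R^d\to[0,1]$ have bounded variation. Then*
$$\sup_{s\le t\le T-1}\mathsf d_R(U_t,S_{t-s}w)\le C\Big(\|U_s-w\|_{L^1(B_{L-1})}+h\,TV(w)+h^{-2d-4}\mathcal E_s\Big)^{1/(d+5)}.$$

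*Proof.* Put $u_t=S_{t-s}w$. Let $\vartheta$ be smooth and nonincreasing, equal to 1 on $(-\infty,L-2]$ and to 0 on $[L-1,\infty)$. The function $\psi(t,x)=(T-t)\prod_i\vartheta(|x_i|+|\alpha|t)$ satisfies
$$\partial_t\psi+|\alpha\cdot\nabla\psi|\le-\mathbf 1_{B_{R+1}}\qquad(0\le t\le T).$$
Let $\omega$ be a standard mollifier of width $h$ supported in $(0,h)\times B_h$. Consider $\psi(t,x)\,\omega(t'-t,y-x)$.

As a function of $(t,x)$ it has norm at most $Ch^{-2d-4}$. Use it in (ii) with $c=u_{t'}(y)$, and integrate over $t'>s$ and $y$. Only a bounded set of $(t',y)$ contributes. Next use it, as a function of $(t',y)$, in the entropy inequality for $u$ with $c=U_t(x)$, and integrate over $s<t<T$ and $x$.

When the two inequalities are added, the derivatives of $\omega$ cancel. Using $|\Phi(u,c)|\le|u-c|$ and then (P2), we obtain
$$Z:=\int_s^T\|U_t-u_t\|_{L^1(B_{R+1})}dt\le C\big(\|U_s-w\|_{L^1(B_{L-1})}+h\,TV(w)+h^{-2d-4}\mathcal E_s\big).$$

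Now let $Q\subset B_R$ be a rectangle, and let $g$ be $\mathbf 1_Q$ mollified at scale $\sigma\le1$. Then $\|g-\mathbf 1_Q\|_{L^1}\le C\sigma$ and $\|g\|\le C\sigma^{-d-3}$. Compare $\int(U_t-u_t)g$ with its average over the time interval $[t,t+\sigma^{d+4}]$, using (i) and the equation for $u$. This gives
$$\Big|\int_Q(U_t-u_t)\Big|\le C\sigma+C\sigma^{-d-4}(Z+\mathcal E).$$
Choose $\sigma=(Z+\mathcal E)^{1/(d+5)}$. If this exceeds 1, the claim is trivial. ∎

**Proposition 9.** *Suppose that (S) holds along a sequence $N\to\infty$, with $\delta\to0$ and $v\to\alpha$. Take initial measures as in Theorem 1(a). For each $\varepsilon>0$ there is $c>0$ such that, eventually along the sequence,*
$$\mathbb P\Big(\sup_{t\le T-1}\mathsf d_R(\eta_t^{(N)},S_tu_0)>\varepsilon\Big)\le e^{-cN^d}.$$

*Proof.* Realize $\eta_0(x)=\mathbf 1\{Y_x\le\varrho_N(x)\}$. Suppose that $\epsilon$ satisfies (9) and
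$$\sup_{|y|\le\ell/N}\|\varrho_N^{(N)}(\cdot+y)-\varrho_N^{(N)}\|_{L^1(B_{L+1})}\le\epsilon. \tag{14}$$
Every fixed $\epsilon\in(0,1]$ does so for large $N$.

At time zero, $a$ and $b$ each have independent coordinates, with means $(\varrho_N-c)^+$ and $(c-\varrho_N)^+$. One of these two means vanishes at any given $x$. So $\mathbb E\bar a(x)\wedge\mathbb E\bar b(x)$ is at most the average of $|\varrho_N(x+y)-\varrho_N(x)|$ over $|y|\le\ell$. By (14) and (F3),
$$\Big\|N^{-d}\sum_{|x|\le LN}\mathsf e_0^c(x)\Big\|_q\le C\sqrt\epsilon.$$
Hence $\mathcal E_0$ is negligible, by (13). Likewise, (14) and (F3) show that $\|U_0-\varrho_N^{(N)}\|_{L^1(B_{L-1})}$ is negligible.

Apply Lemma 8 with $s=0$ and $h=\mathcal E_0^{1/(2d+5)}\wedge1$, and use (P1). For a negligible $X$ and every $w$ as in that lemma, we get
$$\sup_{t\le T-1}\mathsf d_R(\eta_t^{(N)},S_tu_0)\le C\Big(\|\varrho_N^{(N)}-u_0\|_{L^1(B_L)}+\|u_0-w\|_{L^1(B_L)}+(1+TV(w))X\Big)^{1/(d+5)}. \tag{15}$$
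Choose $w$ close to $u_0$, then choose $\epsilon$ small, and apply (10). ∎

**Proof of Theorem 1(a), and of (c) for product measures.** Part (a) is Proposition 9 with $\theta=N$. Under the hypotheses of (c), $\delta+|v-\alpha|=O(N^{-\kappa})$. Hence $\epsilon=N^{-\kappa/32}$ satisfies (9) and (14) for large $N$. Apply (15) with $w=u_0\mathbf 1_{B_L}$, and then (10). ∎

## 6. Arbitrary initial configurations in dimension one

Assume $d=1$, (KF) and $\theta=N$. Put
$$\omega_n=\sup_{j\ge n}\Big(|m_j-\alpha|+j\sum_zp(z)|z|_j^2\Big).$$
Then $\omega_n\to0$. Under the moment hypothesis of (c), $\omega_n=O(n^{-\kappa})$.

Let $n=\lfloor\sqrt\ell\rfloor$, and assume $\max(N^{-1/32},\omega_n)\le\epsilon\le1$. This implies (9). For large $N$ it allows any fixed $\epsilon$, and in case (c) it allows $\epsilon=N^{-\kappa/32}$. By (10), it remains to prove that $\sup_{t\le T-1}\mathsf d_R(U_t,S_t\eta_0^{(N)})$ is negligible, uniformly in $\eta_0$.

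We first extend (4) to rough functions. Let $D=N\nabla_1$.

**Lemma 10.** *Let $\psi$ be supported in $\{|x|\le LN\}$, with $|D\psi|\le C$ and $|\nabla_1D\psi|\le C/\ell$. Then*
$$\big\langle|A^-\psi-\alpha D\psi|+|A^+\psi|,\,1\big\rangle\le C\epsilon.$$

*Proof.* Let $\sigma(k)=\sum_{|z|\le N}p(z)(e^{ikz}-1)$. The Fourier symbols of $A^+$ and $A^-$ are $N\operatorname{Re}\sigma$ and $iN\operatorname{Im}\sigma$. For $0<|k|\le1$ and $j=\lfloor1/|k|\rfloor\wedge N$,
$$|\sigma(k)-ik\alpha|\le|k||m_j-\alpha|+k^2\sum_{|z|\le j}z^2p(z)+2\sum_{j<|z|\le N}p(z)\le C|k|\omega_j.$$
Treating $|k|\le1/n$ and $|k|>1/n$ separately, we get $|\sigma(k)-ik\alpha|\le C|k|(\omega_n+n|k|)$ on $[-\pi,\pi]$. Also $|e^{ik}-1-ik|\le k^2$.

By Plancherel's theorem, in the norm of $\langle\cdot,\cdot\rangle$, both $A^-\psi-\alpha D\psi$ and $A^+\psi$ have norm at most
$$C\big(\omega_n\|D\psi\|_2+n\|\nabla_1D\psi\|_2\big)\le C(\omega_n+n/\ell)\le C\epsilon.$$
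Both are supported in $\{|x|\le(L+1)N\}$, so Cauchy–Schwarz applies. ∎

Next we show that the dynamics removes oscillations. Put $H=\lceil N\epsilon^{1/260}\rceil$ and $h=H/N$. Then $\epsilon^{1/20}\le h^{13}$ and $h\le\min(1,2\epsilon^{1/260})$. Define
$$w_s=\mathbf 1_{B_{L-1}}\cdot\frac1H\sum_{j=1}^HU_s(\cdot-j/N),\qquad y_s=\|U_s-w_s\|_{L^1(B_{L-1})}.$$
Note that $TV(w_s)\le C/h$.

**Lemma 11.** *If $\alpha\ne0$, then $\|\int_0^Ty_s\,ds\|_q\le Ch^{1/4}$.*

*Proof.* Let $\mathcal Kg=N^{-1}\sum_{j=1}^H(1-\frac{j-1}H)\tau_{-j}g$, and let $\mathcal K^*$ be its adjoint. Telescoping gives
$$D\mathcal Kg=g-\frac1H\sum_{j=1}^H\tau_{-j}g,\qquad\tau_{-1}D\mathcal K^*g=-g+\frac1H\sum_{j=1}^H\tau_jg. \tag{16}$$
Take a smooth $0\le\chi\le1$ equal to 1 on $B_{L+1}$ and supported in $B_{L+2}$. For the pair $(\eta,\xi^c)$ define
$$\mathcal Q=\langle\chi\bar a,\mathcal K(\chi\bar b)\rangle,\qquad\psi_a=\chi\,\mathcal K(\chi\bar b),\qquad\psi_b=\chi\,\mathcal K^*(\chi\bar a).$$
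All three are $O(h)$. By (16), $\psi_a$ and $\psi_b$ satisfy the hypotheses of Lemma 10 and are admissible up to a constant factor, with $L+2$ in place of $L$. We evaluate them at time $t-$, so they are predictable.

The fields $a$ and $b$ jump simultaneously only at annihilations. Hence
$$d\mathcal Q=\langle\psi_a,d\bar a\rangle+\langle\psi_b,d\bar b\rangle,$$
apart from a term of size at most $N^{-2}\le h/N$ at each annihilation counted by $\mathcal A_{L+3}$.

Apply Lemmas 4 and 10 to $a=\zeta^+-\xi$ and $b=\zeta^+-\eta$. All annihilation terms together are $O(h\mathcal A_{L+3}/N)$, which has norm at most $Ch$ by Lemma 6. Put $F_a=f(\bar\zeta^+)-f(\bar\xi)$ and $F_b=f(\bar\zeta^+)-f(\bar\eta)$. Using (12), we obtain
$$\Big\|\alpha\int_0^T\big(\langle F_a,D\psi_a\rangle+\langle F_b,D\psi_b\rangle\big)dt\Big\|_q\le C(h+\epsilon^{1/10})\le Ch.$$
By (16), the integrand equals
$$\langle\chi^2,F_a\bar b-F_b\bar a\rangle+\frac1H\sum_{j=1}^H\big\langle\chi\,\tau_{-j}\chi,\ \bar a\,\tau_{-j}F_b-F_a\,\tau_{-j}\bar b\big\rangle+O(h+1/\ell).$$

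Write $u=\bar\eta$ and $u'=\tau_{-j}\bar\eta$. By (11) and (12), at a cost $C\epsilon^{1/10}$ in norm we may make the replacements
$$\bar a\to(u-c)^+,\quad\bar b\to(c-u)^+,\quad F_a\to(u-c)^+(1-u-c),\quad F_b\to(c-u)^+(1-u-c).$$
The first bracket then vanishes. The expression in the second becomes $(u-c)^+(c-u')^+(u-u')$, whose integral over $c\in[0,1]$ is $\frac16((u-u')^+)^4$. Therefore
$$\Big\|\frac1H\sum_{j=1}^H\big[((\bar\eta-\tau_{-j}\bar\eta)^+)^4\big]_L\Big\|_q\le Ch.$$
Finally, $|y|=2y^+-y$, and $N^{-1}\sum_{|x|\le LN}(\bar\eta-\tau_{-j}\bar\eta)=O(h)$ by telescoping. Hölder's inequality gives the claim. ∎

**Proof of Theorem 1(b), and of the rest of (c).** Let $u_0=\eta_0^{(N)}$. Applying Proposition 7(i) to mollified indicators gives
$$\mathsf d_{L-1}(U_t,u_0)\le C(|\alpha|t+\mathcal E)^{1/5}+C\ell/N. \tag{17}$$
If $\alpha=0$, then $S_tu_0=u_0$ and we are done.

Suppose $\alpha\ne0$. By Proposition 7 and Lemma 11,
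$$J=\int_0^T(y_s+h^{-12}\mathcal E_s)\,ds\qquad\text{satisfies}\qquad\|J\|_q\le Ch^{1/4}.$$
For each realization choose $s\in[0,h^{1/8}]$ with $y_s+h^{-12}\mathcal E_s\le h^{-1/8}J$. The right side is negligible. Lemma 8 holds pathwise, so $s$ need not be a stopping time.

Apply Lemma 8 with $w=w_s$ and with $h^2$ in place of $h$. It bounds $\mathsf d_R(U_t,S_{t-s}w_s)$ by a negligible variable, uniformly in $t\in[s,T-1]$. By (P3) and (P4),
$$\mathsf d_R(S_{t-s}w_s,S_tu_0)\le2y_s+2\,\mathsf d_{L-1}(U_s,u_0)+Cs.$$
By (17) this too is bounded by a negligible variable. For $t\le s$, use (17) and (P3) directly. ∎

## 7. Proof of Theorem 2

We no longer assume (S). Consider any sequence $N\to\infty$ with $\theta\le N$ and $\theta\to\infty$. Put
$$\beta=\theta/N,\qquad\kappa_r=\theta\sum_{|z|>rN}p(z)|z|_N.$$

**Step 1: a basic inequality.** Fix $i$ and let $\sigma=\mathbf 1\{x_i\le0\}$. Start from $\sigma$ or from $1-\sigma$. By translation invariance and order preservation, $\mathbb E\eta_s(x)$ is a monotone function of $x_i$ alone. Also $S_1u_0=u_0$ on $\{|x_i|>|\alpha|\}$. So the hypothesis implies, for each $s>0$,
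$$\sup\big\{\mathbb P(\eta_s(x)\ne\eta_0(x)):\ |x_i|\ge(|\alpha|+2)\theta s\big\}\to0. \tag{18}$$
Consequently $N^{-d}\sum_{x\in Q}\mathbb E|\eta_s(x)-\eta_0(x)|\le C\beta s+o(1)$, uniformly over lattice cubes $Q$ of side $O(N)$.

Let $\phi(x)=\phi_1(x_i)\prod_{j\ne i}\phi_2(x_j)$ be smooth with compact support. Here $\phi_2\ge0$ is not identically zero, and $\phi_1$ is odd, nonnegative on $[0,\infty)$, and equal to the identity on $[0,2]$. Let $\psi=\bar\phi$ on the lattice. By (3),
$$\frac d{ds}\mathbb E\langle\eta_s,\psi\rangle=\mathbb E\langle\eta_s,\Psi\rangle+\mathbb E\,\mathcal N(\eta_s), \tag{19}$$
where
$$\Psi=\frac\theta2\sum_zp(z)(\nabla_z\psi+\nabla_{-z}\psi),\qquad\mathcal N(\eta)=\frac\theta2\sum_zp(z)\langle(\nabla_z\eta)^2,\nabla_z\psi\rangle.$$

Let $g$ be the factor of $\psi$ in direction $i$. It is odd, nonnegative on the positive integers, and equal to $x/N$ on $[0,N]$. For $k\ge0$,
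$$\sum_{x\le0}(\nabla_kg+\nabla_{-k}g)(x)=\sum_{0<x\le k}g(x)-\sum_{-k<x\le0}g(x)\ge\frac{(k\wedge N)^2}{2N}.$$
Since $\langle1,\Psi\rangle=0$, it follows that
$$\langle\sigma,\Psi\rangle-\langle1-\sigma,\Psi\rangle\ge\delta_i/C,\qquad\delta_i:=\theta\sum_zp(z)|z_i|_N^2.$$
Note that $\delta\le\sum_i\delta_i$.

Split $\mathcal N=\mathcal N_{\le r}+\mathcal N_{>r}$ according to whether $|z|\le rN$. We have $\mathcal N_{>r}(\sigma)=\mathcal N_{>r}(1-\sigma)$. We also have the bounds
$$|\psi|\le C|x_i|/N,\qquad|\nabla_z\psi|\le C|z|_N,\qquad|\nabla_z\psi+\nabla_{-z}\psi|\le C|z|_N^2.$$
Each of these three functions is supported in at most three cubes of side $O(N)$. So (18) gives
$$|\mathbb E\langle\eta_s-\eta_0,\psi\rangle|\le C\beta s^2+o(1),$$
$$|\mathbb E\langle\eta_s-\eta_0,\Psi\rangle|+|\mathbb E\,\mathcal N_{>r}(\eta_s)-\mathcal N_{>r}(\eta_0)|\le C(\delta+\kappa_r)(\beta s+o(1)).$$
Integrate (19) up to a fixed $t\in(0,1]$ for both initial configurations, and subtract. For $0\le r\le1$ we get
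$$t\,\delta_i\le C(1+\delta+\kappa_r)(\beta t^2+o(1))+C\sum_{\eta_0\in\{\sigma,1-\sigma\}}\Big|\mathbb E\int_0^t\mathcal N_{\le r}(\eta_s)\,ds\Big|, \tag{20}$$
with $C$ independent of $t$ and $r$.

**Step 2: excluding heavy tails.** Let $M_N=\sum_zp(z)(|z|\wedge N)$. It is nondecreasing and $o(N)$. We claim that $M_N=N^{o(1)}$.

If not, then $M_N\to\infty$, and for some $c>0$ there are infinitely many $N$ with
$$cM_N\le M_{2N}-M_N\le Np_>(N).$$
Along these take $\theta=N/M_N$. Then $\theta\to\infty$, $\beta\to0$ and $c\le\delta\le\kappa_0=1$. But (20) with $r=0$ gives $\delta\to0$, a contradiction.

**Step 3: small jumps.** Suppose that the sequence satisfies (S), and fix $r\in(0,1]$. Let $A_r^-$ be $A^-$ restricted to $|z|\le rN$. By (3), Lemma 5 and Lemma 6,
$$\mathbb E\int_0^t\big|\mathcal N_{\le r}(\eta_s)-\langle f(\bar\eta_s),A_r^-\phi\rangle\big|\,ds\le Cr^{1/5}+o(1).$$
By (4), $|A_r^-\phi|\le C(1+\kappa_r)$. Also $f(\bar\eta_0)$ vanishes for $|x_i|>\ell$. Thus (18) gives
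$$\mathbb E|\langle f(\bar\eta_s),A_r^-\phi\rangle|\le C(1+\kappa_r)(\beta s+o(1)).$$
By (1), $\kappa_r\le C\log(2/r)$. Since $\beta\le1$, (20) yields
$$\limsup\delta\le Ct\log(2/r)+Cr^{1/5}/t.$$
Take $r=t^{10}$ and let $t\to0$. We conclude that
$$\delta\to0\quad\text{along every sequence satisfying (S).} \tag{21}$$

**Step 4: the sequence $g_N=|m_N|+Np_>(N)$ is bounded.** Suppose not. Choose $N\to\infty$ with $g_N=\max_{n\le N}g_n\to\infty$, and put $\theta=N/g_N$.

Since $g_N\le M_N$, Step 2 gives $\theta\ge N^{3/4}$ eventually. The choice of $N$ gives $\theta p_>(rN)\le2/r$ for $0<r\le1$, and $|v|+\theta p_>(N)=1$. So (S) holds. By (21), $\theta p_>(N)\le\delta\to0$. Along a further subsequence, $v\to\alpha'$ with $|\alpha'_i|=1$ for some $i$.

The step configurations are product measures, so Proposition 9 applies with velocity $\alpha'$. One of the two steps in direction $i$ therefore opens into a rarefaction fan of positive width. This contradicts (18), because $\beta\to0$.

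**Step 5: conclusion.** By Step 4, $\theta=N$ satisfies (S). By (21), $Np_>(N)\to0$.

Let $\alpha'$ be any limit point of the bounded sequence $m_N$. Proposition 9 and the hypothesis give $S_1^{\alpha'}u_0=S_1^\alpha u_0$ for all $2d$ steps. In direction $i$, the width of the fan determines $|\alpha_i|$. If that width is nonzero, the step that opens determines the sign of $\alpha_i$. Hence $\alpha'=\alpha$, and (KF) holds. ∎

## 8. Proof of Corollary 3

We return to the original time scale. Suppose first that $p$ is irreducible and satisfies (KF). Apply Theorem 1(a) with $T=1$, $R=|u|\vee|v|$ and $N=\lceil t\rceil$. Self-similarity of the Riemann solution gives
$$\Big|\frac1t\sum_{ut\le x\le vt}\eta_t(x)-\int_u^vS_1u_0\Big|\le\frac Nt\Delta_N(u_0)+\frac Ct.$$
This gives the exponential bound, and Borel–Cantelli gives almost sure convergence. Conversely, almost sure convergence implies convergence of the expectations, since the variables are bounded. Theorem 2 then applies, using $(\lambda,\rho)=(1,0)$ and $(0,1)$.

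If the support of $p$ generates $k\mathbb Z$ with $k\ge2$, consider the processes $y\mapsto\eta_t(ky-j)$, $0\le j<k$. They are identically distributed exclusion processes with the same step initial law and the irreducible kernel $p(k\,\cdot)$. This kernel satisfies (KF) with $\alpha/k$ exactly when $p$ does with $\alpha$. Summing over $j$ gives both implications. The case $p(0)=1$ is trivial. ∎
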